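\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[bookmarks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{F-regular type and log canonical boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A singularity of dense strongly $F$-regular type is shown to be of klt type
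if it has a log canonical boundary with finitely many log canonical places.
Its multiplier ideals then reduce to its test ideals. Projective variants
answer the question of Schwede and Smith for klt Calabi--Yau pairs of any
dimension and for plt Calabi--Yau threefolds. The general questions remain
open.
\end{abstract}

\maketitle

\section{Introduction and results}
This note compares multiplier ideals and test ideals without a
$\QQ$-Gorenstein assumption. A \emph{boundary} on a normal complex variety $X$
is an effective $\QQ$-divisor $\Delta$ with $K_X+\Delta$ $\QQ$-Cartier. Guided
by the toric case, Blickle \cite{Bl} proposed the definition
\[
    \Jj(X,\fa^c)=\sum_{\Delta \text{ a boundary}}\Jj((X,\Delta),\fa^c).
\]
De Fernex and Hacon \cite{dFH} developed this ideal, and Schwede \cite{Sch}
proved the same formula for the big test ideal $\tau$. The ideal $\Jj(X)$ is
trivial exactly when $X$ has a klt boundary, that is, when $X$ is of \emph{klt
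type}. The most basic comparison question goes back to Hara and Watanabe
\cite[Problem 5.3.1]{HW}: if the reductions of $X$ have trivial test ideal, is
$\Jj(X)$ trivial? The difficulty is that the klt boundaries on the reductions
depend on the prime, and so do their denominators.

This question is not settled here. It is answered under an additional
hypothesis, the existence of a sufficiently mild log canonical boundary.

\subsection{Singularities}
An \emph{lc place} of a log canonical (lc) pair is a prime divisor on some
normal birational model whose log discrepancy is zero.

\begin{definition}
Spread $X$ out over a finitely generated $\ZZ$-algebra $\Lambda$, and write
$X_s$ for the geometric fiber over a closed point $s\in\Spec\Lambda$. Then $X$
has \emph{dense strongly (globally) $F$-regular type} if $X_s$ is strongly
(globally) $F$-regular for a Zariski dense set of $s$.
\end{definition}

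\begin{theorem}\label{thm.local}
Let $X$ be a normal affine variety of dense strongly $F$-regular type. Suppose
that $X$ has an lc boundary with only finitely many lc places. Then $X$ is of
klt type.
\end{theorem}

The hypothesis is necessary, since a klt boundary has no lc places. Without
$F$-regularity it is far from sufficient: it holds for every cone over a
Calabi--Yau manifold. On a variety of klt type the anticanonical algebra is
finitely generated \cite{BCHM}, so the comparison theorem of \cite{CEMS}
applies and gives the following.

\begin{corollary}
For $X$ as in Theorem \ref{thm.local}, a nonzero ideal $\fa$ and $c>0$, one
has $\tau(X_s,\fa_s^c)=\Jj(X,\fa^c)_s$ for all closed points $s$ of a dense
open subset of $\Spec\Lambda$.
\end{corollary}

\subsection{Projective varieties}
A normal projective variety is of \emph{Fano type} if it has a klt boundary
$\Delta$ with $-(K_X+\Delta)$ ample. Schwede and Smith \cite{SS} showed that
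such a variety has globally $F$-regular type and asked for the converse. Call a
boundary a \emph{complement} if $K_X+\Delta\sim_\QQ0$.

\begin{theorem}\label{thm.klt}
A normal projective variety of dense globally $F$-regular type which has a klt
complement is of Fano type.
\end{theorem}

\begin{theorem}\label{thm.plt}
Let $X$ be a normal projective variety of dimension $n$ and of dense globally
$F$-regular type. Suppose that $X$ has an lc complement with only finitely many
lc places, and that $\kappa(X,-K_X)\geq n-3$. Then $X$ is of Fano type.
\end{theorem}

For $n=3$ the condition on $\kappa$ is automatic. For example, a smooth
projective threefold of dense globally $F$-regular type with a smooth
anticanonical divisor is of Fano type.

\subsection{Earlier work}
The question of Hara and Watanabe has a positive answer for $\QQ$-Gorenstein
varieties \cite{HW}, for numerically $\QQ$-Gorenstein ones \cite{dFDTT}, and
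when the anticanonical algebra is finitely generated \cite{CEMS}. Ajit and
Apsley \cite{AA} answer it when the $F$-signatures of the reductions stay away
from zero. The question of Schwede and Smith has a positive answer for surfaces
\cite{GT,HP,Ok}, for Mori dream spaces \cite{GOST}, and for smooth threefolds
with nef anticanonical divisor \cite{CKT}. Theorems \ref{thm.local} and
\ref{thm.klt} assume no finite generation, no nefness and no uniformity in the
prime.

The idea of passing to an anticanonical model before reducing comes from
\cite{GOST}. That model is produced here by the existence of good minimal
models, of which Theorem \ref{thm.klt} is a short consequence. In dimension at
least four this input rests on recent preprints, which are quoted as a black
box. The additional steps are Lemmas \ref{lem.pencil} and \ref{lem.birational},
which remove lc places, and the Proposition in the last section, which treats
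rigid reduced boundaries on threefolds.

\section{Setup}
Throughout, $X$ is normal of dimension $n$ and either affine or projective. In
both cases it is projective over $V=\Spec H^0(X,\Oo_X)$. An affine variety is
globally $F$-regular exactly when it is strongly $F$-regular, so I say
\emph{dense $F$-regular type} in both cases.

\subsection{Reduction}
Any finite collection of varieties, maps and divisors can be spread out after
enlarging $\Lambda$, and a dense set of closed points stays dense under such an
enlargement. This is done without comment. Two known facts are used.
\begin{enumerate}
\item A globally $F$-regular projective variety has big anticanonical divisor
\cite{SS}.
\item A $\QQ$-Gorenstein variety of dense strongly $F$-regular type is klt
\cite{HW}.
\end{enumerate}

\begin{lemma}[cf.\ \cite{GOST}]\label{lem.contraction}
Let $X\dashrightarrow Z$ be a birational map to a normal variety such that every
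prime divisor of $Z$ is the strict transform of a prime divisor of $X$. If $X$
has dense $F$-regular type, then $Z$ has dense globally $F$-regular type.
\end{lemma}
\begin{proof}
Some open set $U\subseteq Z$ with complement of codimension at least two is
isomorphic to an open subset of $X$. The same holds for general $s$. Frobenius
splittings restrict from $X_s$ to $U_s$, and they extend to $Z_s$ by normality.
\end{proof}

\subsection{Complements}
For an effective divisor $\Delta$, let $\Oo(X,\Delta)$ be the ring of rational
functions whose polar divisor on $X$ is supported on $\Supp\Delta$. If $X$ is
projective, its transcendence degree is $\kappa(X,\Delta)$. This is true in
every characteristic.

\begin{definition}
An lc complement is \emph{minimal} if no lc complement has a strictly smaller
set of lc places.
\end{definition}

If some lc complement has finitely many lc places, then some minimal one does.

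\begin{lemma}\label{lem.pencil}
Let $\Delta$ be a minimal lc complement and $E$ an lc place of $(X,\Delta)$.
Then $\ord_Ef\geq0$ for all $f\in\Oo(X,\Delta)$.
\end{lemma}
\begin{proof}
Suppose $\ord_Ef<0$. Choose a log resolution $\mu:W\to X$ on which $E$ is a
divisor and $f$ is a morphism to $\PP^1$. Write
$K_W+\Delta_W=\mu^*(K_X+\Delta)$. We may assume that
$\Supp\Delta_W\cup f^{-1}(\infty)$ has simple normal crossings. For a general
constant $a$ and large $m$, the divisor $\Delta'=\Delta+\frac1m\dv(f-a)$ is
effective, hence a complement. Its crepant pullback is
\[
    \Delta'_W=\Delta_W-\tfrac1m f^*(\infty)+\tfrac1m f^*(a).
\]
By Bertini's theorem this has simple normal crossing support and coefficients
at most one. Its components of coefficient one are those of $\Delta_W$ along
which $f$ has no pole. So $\Delta'$ is lc, each of its lc places is an lc place
of $\Delta$, and $E$ is not among them. This contradicts minimality.
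\end{proof}

\subsection{Minimal models}
The following result is classical in dimension three. In general, the existence
of minimal models is \cite{OAI}; for abundance see \cite{Ab,HL}.

\begin{theorem*}[Good minimal models]
A projective lc pair with rational boundary and pseudo-effective log canonical
divisor has a minimal model on which the log canonical divisor is semiample.
\end{theorem*}

The version over an affine base follows in the usual way: compactify, take a
log resolution, and add a general sufficiently ample divisor from the base. For
a $\QQ$-factorial dlt pair, such a model is reached by a minimal model program
with scaling of an ample divisor \cite[Theorem 4.1]{Bi}.

\begin{lemma}\label{lem.model}
Let $\Delta$ be an lc complement on $X$. There is a $\QQ$-factorial dlt pair
$(Y,B)$, projective over $V$ and crepant birational to $(X,\Delta)$, with the
following properties, where $S=\lfloor B\rfloor$ and $F=B-S$.
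\begin{enumerate}
\item[(a)] Every prime divisor of $Y$ which is exceptional over $X$ lies in $S$.
\item[(b)] Every prime divisor of $X$ which is exceptional over $Y$ lies in
$\Supp\Delta$.
\item[(c)] There is a contraction $g:Y\to Z$ over $V$ such that $F$ is
$\QQ$-linearly equivalent to the pullback of an ample $\QQ$-divisor.
\end{enumerate}
In particular $\Oo(Y,B)=\Oo(X,\Delta)$, and the same holds on the fibers over
general $s$.
\end{lemma}
\begin{proof}
Start with a $\QQ$-factorial dlt modification $(Y,B)\to(X,\Delta)$ which
extracts only lc places \cite[Theorem 3.1]{KK}. The divisor $F$ contains no lc
center, so $(Y,B+\varepsilon F)$ is dlt for small rational $\varepsilon>0$. Its
log canonical divisor is $\QQ$-linearly equivalent to $\varepsilon F$. Run the
minimal model program for this pair over $V$ to reach a good minimal model. All
steps are crepant for $(Y,B)$, because $K_Y+B\sim_\QQ0$. Every contracted curve
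is $F$-negative, so only components of $F$ are contracted. This gives (a), (b)
and (c). By (a) and (b), the prime divisors of $Y$ outside $B$ are exactly the
prime divisors of $X$ outside $\Delta$, which gives the last assertion.
\end{proof}

Note that $(X,\Delta)$ is klt if and only if $S=0$.

\section{Proofs of Theorems 1 \& 2}
The local statement and the final step of Theorem \ref{thm.plt} both come from
one lemma.

\begin{lemma}\label{lem.birational}
Let $X$ have dense $F$-regular type and let $\Delta$ be a minimal lc complement.
If the morphism $g$ of Lemma \ref{lem.model} is birational, then $(X,\Delta)$ is
klt.
\end{lemma}
\begin{proof}
The divisor $F_Z=g_*F$ is ample and $F=g^*F_Z$. First, $g$ contracts every
component $E$ of $S$. Otherwise the coherent sheaf $g_*\Oo_Y(E)$ is strictly
larger than $\Oo_Z$ at the generic point of $g(E)$. For large and divisible $m$,
its twist $g_*\Oo_Y(E+mF)$ is globally generated. Hence some
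$f\in H^0(Y,E+mF)$ has a pole along $E$. But $f\in\Oo(Y,B)=\Oo(X,\Delta)$,
contrary to Lemma \ref{lem.pencil}.

It follows that $K_Z\sim_\QQ-F_Z$ is $\QQ$-Cartier and that
\[
    K_Y+S=g^*K_Z.
\]
By (a), every prime divisor of $Z$ comes from $X$. So $Z$ has dense globally
$F$-regular type by Lemma \ref{lem.contraction}, and it is klt by fact (2). A
component of $S$ would have log discrepancy zero over $Z$. Therefore $S=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.local}]
Let $\Delta$ be the given boundary. As $X$ is affine, the linear system
$|-m(K_X+\Delta)|$ is free for a divisible $m\geq2$. Adding $\frac1m$ times a
general member turns $\Delta$ into an lc complement with the same lc places. So
a minimal lc complement exists. Here $V=X$, hence $g$ is birational, and Lemma
\ref{lem.birational} shows that this complement is klt.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.klt}]
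Apply Lemma \ref{lem.model} to a klt complement $\Delta$. Then $B=F$ is
semiample. By fact (1), $\Delta_s$ is big for a dense set of $s$, and so is
$B_s$. Since $B_s$ is also semiample, $B^n=B_s^n>0$. Thus $B$ and $\Delta$ are
big. Write $\Delta\sim_\QQ A+D$ with $A$ ample and $D$ effective. Then
\[
    K_X+(1-\varepsilon)\Delta+\varepsilon D\sim_\QQ-\varepsilon A,
\]
and $(X,(1-\varepsilon)\Delta+\varepsilon D)$ is klt for small rational
$\varepsilon>0$.
\end{proof}

\section{Reduced boundaries on threefolds and speculations}
If $S\neq0$, the minimal model program of Lemma \ref{lem.model} says nothing
about the positivity of $S$ on the fibers of $g$. For fibers of dimension at
most three this is supplied by the next result. It holds over any algebraically
closed field of characteristic zero and uses no Frobenius splitting.

\begin{proposition}
Let $(Y,S)$ be a projective plt pair with $\dim Y\leq3$, $S$ reduced and
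$K_Y+S\sim_\QQ0$. If $S_s$ is big for a dense set of $s$, then $S$ is big.
\end{proposition}

The proof runs a minimal model program for a component of $S$. Its steps are
$K_Y$-positive, and the following lemma is what makes them exist.

\begin{lemma}\label{lem.movable}
Let $E$ be a prime divisor on a normal $\QQ$-factorial projective variety $Y$.
If $E_s$ is big for a dense set of $s$, then $E$ lies in the closure of the
movable cone of $Y$.
\end{lemma}
\begin{proof}
Let $\mu:W\to Y$ be a resolution, $E_W$ the strict transform of $E$, and
$D=\mu^*(rE)$ with $rE$ Cartier. Put $G=K_W+(\dim W+1)H$ with $H$ very ample.
If $E_s$ is big, there is a nonconstant function with poles only along $E_s$.
Its powers show that $E_{W,s}$ is not in the stable base locus of $D_s$. So the
asymptotic test ideal $\tau(m\|D_s\|)$ is trivial at the generic point of
$E_{W,s}$. By Musta\c{t}\u{a}'s theorem \cite{Mu}, the sheaf
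$\tau(m\|D_s\|)\otimes\Oo_{W_s}(mD_s+G_s)$ is globally generated for all
$m\geq1$. Consequently
\[
    h^0(W_s,mD_s+G_s-E_{W,s})<h^0(W_s,mD_s+G_s).
\]
For fixed $m$ this holds on a dense set of $s$, hence in characteristic zero.
Letting $m\to\infty$ shows that $E$ does not occur in the negative part of its
own divisorial Zariski decomposition. That negative part is supported on $E$,
so it vanishes.
\end{proof}

\begin{proof}[Proof of the Proposition]
After a small modification, $Y$ is $\QQ$-factorial. The components $S_i$ of $S$
are normal and pairwise disjoint. The case of curves is trivial, so let
$d=\dim Y\in\{2,3\}$ and let $H$ be ample.

\emph{Step 1: one component is big modulo primes.} Fix $s$ with $S_s$ big. For
large $m$, the polar divisor $P=\sum a_iS_{i,s}$ of a general element of
$H^0(Y_s,mS_s)$ is big, and $|P|$ has no fixed component. Hence
\[
    P^2\cdot H^{d-2}>0\qquad\text{and}\qquad
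    a_i\,S_i^2\cdot H^{d-2}=P\cdot S_{i,s}\cdot H^{d-2}\geq0\quad\text{for all }i.
\]
So some component $E$ has $E^2\cdot H^{d-2}>0$. If $d=2$, then $E$ is nef and
big and we are done. Let $d=3$. By the Hodge index theorem $S_i^2\cdot H<0$ for
all other components, so $P$ is a multiple of $E_s$. Thus $E_s$ is big. It
suffices to prove that $E$ is big.

\emph{Step 2: flips.} By Lemma \ref{lem.movable}, for each rational $t>0$
there is an effective $D_t\sim_\QQ E+\frac t2H$ containing no component of $S$.
Choose a small rational $c>0$ such that $(Y,S+cD_t)$ is plt. For small rational
$\delta>0$ the class $\frac{ct}2H+\delta S$ is ample; let $A$ be a general
effective $\QQ$-divisor in it. Then $\Theta=(1-\delta)S+cD_t+A$ is a klt
boundary and
\[
    K_Y+\Theta\sim_\QQ c\,(E+tH).
\]
If $E$ is not nef, take $t$ so small that $E+tH$ is not nef. There is then a
$(K_Y+\Theta)$-negative extremal contraction. Its curves are negative against
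both $E$ and $D_t$, so they lie in $E\cap D_t$. The contraction is therefore
small, and its flip exists. After the flip the variety is still
$\QQ$-factorial, the pair is still plt with trivial log canonical class, and $E$
is still in the closed movable cone. Repeating gives a sequence of
$E$-negative flips
\[
    Y=Y_0\dashrightarrow Y_1\dashrightarrow Y_2\dashrightarrow\cdots
\]
whose flipping curves lie in the strict transforms $E_k$ of $E$.

\emph{Step 3: termination.} This is a variant of Shokurov's special
termination. Discrepancies do not change here, and the normal bundle of $E_k$
takes their place.

The surface pairs $(E_k,\Diff_{E_k}(0))$ are klt and crepant birational to each
other. Only finitely many divisors exceptional over $E_0$ have log discrepancy
at most one. Fix a resolution $T\to E_0$ on which they all appear. Every curve
of every $E_k$ is then a curve of $T$, so there are birational morphisms
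$h_k:T\to E_k$.

Choose an integral divisor $D\sim E$ on $Y$, not necessarily effective, whose
support does not contain $E$. Let $D_k$ be its strict transform on $Y_k$ and
put
\[
    N_k=h_k^*(D_k|_{E_k}).
\]
These $\QQ$-divisors on $T$ have three properties.
\begin{enumerate}
\item[(i)] $N_k$ is pseudo-effective, because $E_k$ is in the closed movable
cone of $Y_k$.
\item[(ii)] $N_k-N_{k+1}$ is effective, and it has positive coefficient along
each flipped curve which lies in $E_{k+1}$. Indeed, on a common resolution of
$Y_k$ and $Y_{k+1}$, the pullback of $D_k$ minus that of $D_{k+1}$ is
exceptional and anti-nef over the base of the flip. By the negativity lemma it
is effective and contains the whole preimage of the flipped curves. Restrict it
to the strict transform of $E$.
\item[(iii)] There is an integer $M\geq1$, independent of $k$, such that the
coefficient of $N_0-N_k$ along any curve $R\subset E_k$ lies in $\frac1M\ZZ$.
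Indeed, by plt adjunction the coefficient of $R$ in $\Diff_{E_k}(0)$ is
$1-\frac1r$, where $r$ times any Weil divisor of $Y_k$ is Cartier at the generic
point of $R$ \cite[Chapter 16]{Ko}. As $\frac1r$ is a log discrepancy of the
fixed klt pair $(E_0,\Diff_{E_0}(0))$, the number $r$ is bounded.
\end{enumerate}
Let $A_T$ be an ample divisor on $T$. By (i),
\[
    (N_0-N_k)\cdot A_T\leq N_0\cdot A_T\qquad\text{for all }k.
\]
By (ii) and (iii), a curve of $T$ which occurs $l$ times as a flipped curve in
the first $k$ steps has coefficient at least $l/M$ in $N_0-N_k$. So at most
$M(N_0\cdot A_T)$ of the flips have a flipped curve in $E_{k+1}$. For each of
the remaining flips, $E_k\dashrightarrow E_{k+1}$ is a morphism which contracts
a curve. Since $h_k$ contracts fewer than $\rho(T)$ curves, the sequence is
finite.

\emph{Step 4: the nef case.} Finitely many flips change the bigness of neither
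$E$ nor $E_s$ for general $s$. So we may assume that $E$ is nef. On a klt
surface pair with trivial log canonical class, every nef $\QQ$-Cartier divisor
is numerically equivalent to a semiample one \cite{LP}. Applied to $E|_E$, this
shows that $E_s|_{E_s}$ is nef for general $s$. Then $E_s$ is nef. For a dense
set of $s$ it is also big, so $E^3=E_s^3>0$. Hence $E$ is big.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.plt}]
Let $\Delta$ be a minimal lc complement with finitely many lc places, and take
$(Y,S+F)$ and $g:Y\to Z$ from Lemma \ref{lem.model}. Two components of $S$ which
meet would give infinitely many lc places, so $(Y,S+F)$ is plt. By Lemma
\ref{lem.pencil} we have $\Oo(X,\Delta)=\Oo(Y,F)$. Hence
$\dim Z=\kappa(X,-K_X)\geq n-3$.

Suppose $\dim Z<n$, and let $G$ be the geometric generic fiber of $g$. Then
$F|_G=0$, so $(G,S|_G)$ is a plt pair of dimension at most three with
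$K_G+S|_G\sim_\QQ0$. By fact (1) and Lemma \ref{lem.model}, $B_s$ is big for a
dense set of $s$. For each such $s$, the divisor $S_s$ is big on the fibers over
a dense open subset of $Z_s$. The closed points obtained in this way are dense
in the model of $Z$ over $\Lambda$. Since $G$ spreads out over a scheme of finite
type dominating that model, a dense set of reductions of $S|_G$ is big. By the
Proposition, $S|_G$ is big. Then $S+mF$ is big for large $m$, so $B$ and
$\Delta$ are big. This contradicts $\kappa(X,-K_X)<n$.

Thus $g$ is birational. By Lemma \ref{lem.birational} the complement $\Delta$ is
klt, and Theorem \ref{thm.klt} finishes the proof.
\end{proof}

The proof of Theorem \ref{thm.local} uses the finiteness of the set of lc places
only to find a minimal complement. It therefore splits the question of Hara and
Watanabe into two parts. Does an affine variety of dense strongly $F$-regular
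type have an lc complement? If it does, does it have a minimal one? Positive
answers to both are equivalent to a positive answer to the original question.

The second part asks that the dual complexes of lc complements cannot shrink
forever under the operation of Lemma \ref{lem.pencil}. The first case left open
here is a dual complex of dimension one, where one has to exclude a nested
sequence of intervals that never stabilizes.

\end{document}
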